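\documentclass[10pt]{llncs}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\CT}{\textup{Chain-TTC}}

\begin{document}

\title{Housing markets with ties:\\ Can a fast and efficient mechanism reward a better house?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider Shapley--Scarf housing markets in which agents may be indifferent between houses.
Several mechanisms for such markets are Pareto efficient, individually rational and strategy-proof.
To our knowledge, none of them was known to \emph{respect improvement}, that is, never to harm an agent whose house becomes more attractive, and none was known to run in subcubic time.
We give one mechanism with all of these properties.
It selects from the core, and from the strict core whenever that is non-empty.
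No coalition can make all of its members better off by misreporting, by spoiling its houses, or by doing both.
For $n$ agents whose preference lists have total length~$m$, the outcome can be computed in $O(m\sqrt n\log^{3/2}n)$ time, which is within a polylogarithmic factor of the Hopcroft--Karp bound for bipartite matching.
\end{abstract}

\section{Introduction.}

In a housing market~\cite{SS74}, every agent arrives with one indivisible object, her \emph{house}, and leaves with one, and no money changes hands.
The best-known application is kidney exchange, where the agent is a patient and her house is a willing donor.
If preferences are strict, then Gale's Top Trading Cycles (TTC) mechanism leaves little to be desired.
It is Pareto efficient, it selects from the core, it is strategy-proof~\cite{Roth82}, and it runs in linear time.
It also \emph{respects improvement}~\cite{BKKV}: if the house of an agent rises in the rankings of the others, then she does at least as well as before.
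Thus a patient never has a reason to register the worse of two donors.

Preferences are often not strict, since many donors may be equally suitable for a patient.
One can break the ties in advance and run TTC, but the outcome may then be inefficient.
Alcalde-Unzu and Molis~\cite{AM11} and Jaramillo and Manjunath~\cite{JM12} showed that efficiency can be restored without losing strategy-proofness, and later papers made such mechanisms simpler and faster.
As far as we know, two virtues of TTC have not been recovered.
They are the subject of the following questions about markets with ties.
\begin{itemize}
\item[$\bullet$] Q1: Is there a Pareto efficient, individually rational and strategy-proof mechanism that respects improvement?
\item[$\bullet$] Q2: Is there a Pareto efficient, individually rational and strategy-proof mechanism that runs in subcubic time?
\end{itemize}

Question Q1 asks whether a clearinghouse that uses indifferences to improve welfare can still promise that a better donor never hurts.
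For Q2, the natural benchmark is bipartite matching.
Given a bipartite graph with $n$ vertices on each side, let every agent put her neighbors in a first tie and all other houses in a second one.
An augmenting path yields a Pareto improvement, so every efficient allocation contains a maximum matching.
The classical bound for that problem is $O(n^{5/2})$~\cite{HK73}, while the fastest known strategy-proof mechanisms have worst-case bound $O(n^3)$.

\subsection{Our contribution.}

We answer both questions affirmatively, with a single mechanism that we call \CT.
Its outcome is Pareto efficient and lies in the core (Theorem~\ref{thm:efficient}).
Theorem~\ref{thm:incentives} settles Q1 in a form that covers preferences and endowments at once:

\begin{quote}
\emph{Suppose that the members of a coalition report arbitrary preferences, and that their houses move down in the rankings of the other agents.
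Then at least one member receives a house that is no better for her than the one she would otherwise have received.}
\end{quote}

Theorem~\ref{thm:time} settles Q2.
Let $m$ be the total length of the preference lists, and let $\gamma$ be the length of the longest tie.
The running time is both $O(m\sqrt n\log^{3/2}n)$ and $O(n^2\sqrt\gamma\log^{3/2}n)$.
The best earlier bound known to us is $O(n^2\gamma)$.
For ties of polylogarithmic length we claim no improvement over it.

Our approach has parallels with, and borrows terminology from, that of Schlotter, Bir\'o and Fleiner~\cite{SBF}, who proved that the core, as a set of allocations, respects improvement.
They repair a given core allocation by passing a vacancy along a chain of agents, and they set aside as \emph{irrelevant} those whom no chain can use.
Their argument rests on two observations.
All arcs created by an improvement enter the improved agent, so they can only protect her from becoming irrelevant.
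Moreover, the repair only ever removes options, which bounds its running time.

The repaired allocation depends on the allocation one starts from, so their result does not define a mechanism.
Similar observations hold inside our mechanism, for chains along which agents move between equally good houses.
First, an improvement can only keep houses relevant for longer, which gives Theorem~\ref{thm:incentives}.
Second, a trade only removes options, and this lets us keep track of the irrelevant houses in small amortized time, which is the main step towards Theorem~\ref{thm:time}.

\subsection{Related work.}

The notion of respecting improvement goes back to Balinski and S\"onmez~\cite{BS99}.
For housing markets, Bir\'o et al.~\cite{BKKV} proved it for TTC under strict preferences, and they obtained set-valued versions for competitive allocations and the strict core.
Klaus, Klijn and Sethuraman~\cite{KKS25} used the property to characterize TTC under strict preferences.
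The result closest to Q1 is due to Ehlers~\cite{Ehlers23}.
He derived the property from individual rationality, strategy-proofness and non-bossiness on the strict domain, and deduced it for TTC with fixed or random tie-breaking.
These tie-breaking mechanisms are not efficient.
With ties, an efficient, individually rational and strategy-proof mechanism has to be bossy~\cite{JM12}, so a different argument is needed.

Regarding Q2, Aziz and de Keijzer~\cite{AK12} showed that the mechanism of~\cite{AM11} may take exponential time, while that of~\cite{JM12} takes $O(n^6)$ time.
Plaxton~\cite{Plaxton13} achieved $O(n^3)$, Saban and Sethuraman~\cite{SaSe13} achieved $O(n^2\log n+n^2\gamma)$, and Xiong, Wang and He~\cite{XWH22} achieved $O(n^2\gamma)$.
Ahmad~\cite{Ahmad21} proved weak group strategy-proofness for several of these mechanisms.
Recently Kawase~\cite{Kawase26} gave a polynomial-time mechanism for ties under matroid constraints.
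Without incentive constraints there is no cubic barrier: one can run TTC with tie-breaking and then improve the result by one minimum-cost matching computation.

The rule by which \CT{} resolves ties, namely by distance to an agent who is still waiting, is essentially Plaxton's.
The independence of the order of trades and the properties in Theorem~\ref{thm:efficient} are familiar from the papers above, and we prove them for completeness.
What is new is the effect of improvements and the running time.
For the latter we borrow from the work of Bernstein, Holm and Rotenberg~\cite{BHR19} on online matching, who showed that long shortest augmenting paths are rare and handled short and long paths separately.
In their setting the agents arrive in a given order, and a successful search is followed by an augmentation.
In ours, the order has to be discovered, and the path of one agent may change many times before she trades.

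\subsection{Organization.}

Section~\ref{sec:prelim} fixes the model.
Section~\ref{sec:mechanism} presents the mechanism and answers Q1, and Section~\ref{sec:fast} answers Q2.
Section~\ref{sec:summary} compares the known mechanisms and lists some remaining questions.

\section{Preliminaries.}
\label{sec:prelim}

\subsection{Housing markets with ties.}

A \emph{housing market} $H=(N,\{\succeq_a\}_{a\in N})$ has agent set $N=\{1,\dots,n\}$, where $n\ge2$.
Each house carries the name of its owner.
The relation $\succeq_a$ is a complete and transitive order on the houses, with strict part~$\succ_a$ and indifference relation~$\sim_a$.
Its indifference classes are the \emph{ties} of~$a$.
A house $g$ is \emph{acceptable} to $a$ if $g\succeq_a a$.

For algorithmic purposes, each agent lists her acceptable houses, tie by tie.
We write $m$ for the total length of these lists.
We write $\mu$ for the sum, over all agents, of the length of the agent's longest acceptable tie.
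If $\gamma$ is the maximum length of an acceptable tie, then $n\le\mu\le\min\{m,n\gamma\}$ and $m\le n^2$.

An \emph{allocation} is a bijection $X\colon N\to N$, where $X(a)$ is the house held by~$a$.
It is \emph{Pareto efficient} if no allocation is weakly better for all agents and strictly better for one.
It is in the \emph{core} if no non-empty coalition can redistribute its own houses so that all members are strictly better off.
It is in the \emph{strict core} if no coalition can do so with all members weakly better off and one strictly.
A core allocation is \emph{individually rational}: everyone receives an acceptable house.

\subsection{Mechanisms and improvements.}

Let $P\subseteq N$.
A market $H'=(N,\{\succeq'_a\}_{a\in N})$ is a \emph{$P$-downgrade} of~$H$ if the following hold for every agent $a\notin P$.
\begin{itemize}
\item[(D1)] The orders $\succeq_a$ and $\succeq'_a$ agree on $N\setminus P$.
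\item[(D2)] For all $p\in P$ and $g\notin P$, we have that $p\succeq'_a g$ implies $p\succeq_a g$, and $p\succ'_a g$ implies $p\succ_a g$.
\end{itemize}
The preferences of the members of~$P$ may change arbitrarily.
If $H'$ is a $\{p\}$-downgrade of $H$ and the preferences of $p$ are unchanged, then $H$ is a \emph{$p$-improvement} of~$H'$.

A \emph{mechanism} $F$ assigns an allocation to each market, and $F_a(H)$ denotes the house that it gives to~$a$.
It \emph{respects improvement} if $F_p(H)\succeq_p F_p(H')$ whenever $H$ is a $p$-improvement of~$H'$.
It is \emph{weakly group strategy-proof} if no non-empty coalition can make all its members strictly better off by misreporting.
For coalitions of size one, this is \emph{strategy-proofness}.

\section{An efficient mechanism that respects improvement.}
\label{sec:mechanism}

Let $F$ be the mechanism \CT, defined in Section~\ref{sec:description}.
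We prove the following two theorems in Section~\ref{sec:correctness}.

\begin{theorem}
\label{thm:efficient}
For every housing market $H$, the allocation $F(H)$ is Pareto efficient and lies in the core.
If the strict core of $H$ is non-empty, then it contains $F(H)$.
\end{theorem}

\begin{theorem}
\label{thm:incentives}
If $P\neq\emptyset$ and $H'$ is a $P$-downgrade of $H$, then $F_p(H)\succeq_p F_p(H')$ for some $p\in P$.
\end{theorem}

Both an improvement in reverse and a joint misreport are downgrades, so we obtain the answer to Q1.

\begin{corollary}
\CT{} respects improvement and is weakly group strategy-proof.
\end{corollary}

\subsection{Description of mechanism \CT.}
\label{sec:description}

\paragraph{States and irrelevant houses.}
A \emph{state} $\sigma=(X,U)$ consists of an allocation $X$ and a set $U$ of \emph{waiting} agents, each of whom holds her own house.
The houses in $U$ are \emph{open}.
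The other agents are \emph{settled}.
For a settled agent~$a$, let $K_a$ be the tie of $a$ that contains~$X(a)$.

The \emph{chain graph} $G$ has the houses as its vertices.
For every settled agent~$a$, it has an arc from $X(a)$ to each house in~$K_a$.
A path from $g$ to an open house is a way to vacate~$g$: every holder along the path moves one step forward, and none of them loses.
Let $d(g)$ be the length of a shortest such path, with $d(g)=\infty$ if there is none.
We call $g$ \emph{live} if $d(g)<\infty$, and \emph{irrelevant} otherwise.
The state is \emph{sound} if every settled agent weakly prefers her house to every live house.

\paragraph{Pointers.}
Let $\sigma$ be sound, and let $x$ be a live house held by~$a$.
Among the live houses that are best according to $\succeq_a$, take those with the smallest value of~$d$.
The \emph{pointer} $\pi(x)$ is the one among them with the smallest name.
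If $a$ is settled, then soundness gives
\begin{equation}
\label{eq:descent}
\pi(x)\in K_a\qquad\text{and}\qquad d(\pi(x))=d(x)-1 .
\end{equation}
Hence the pointers lead from any live house to an open house along a shortest path of~$G$.

By a \emph{cycle} we always mean a cycle of the map~$\pi$, possibly a loop.
Distinct cycles are disjoint, and by~\eqref{eq:descent} every cycle contains an open house.
A cycle exists whenever $U\ne\emptyset$.
To \emph{trade} a cycle~$C$, we give $\pi(x)$ to the holder of $x$ for each $x\in C$, and we declare these holders settled.
Algorithm~\ref{alg:mechanism} repeats this step.

\begin{algorithm}
\caption{Mechanism \CT}
\label{alg:mechanism}
\begin{algorithmic}[1]
\State Set $X(a):=a$ for each $a\in N$, and set $U:=N$.
\While{$U\neq\emptyset$}
\State Choose any cycle of the current state and trade it.
\EndWhile
\State \textbf{return} $X$.
\end{algorithmic}
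\end{algorithm}

\begin{example}
Let the acceptable houses be ranked as follows:
\[
2\sim_1 3\succ_1 1,\qquad 1\succ_2 2,\qquad 2\succ_3 3 .
\]
Initially $\pi(1)=2$, $\pi(2)=1$ and $\pi(3)=2$, so agents $1$ and $2$ swap.
TTC with ties broken by name would now leave agent~$3$ with her own house.
In \CT, house $1$ has become irrelevant, but house $2$ is live, because its holder likes the open house~$3$ equally well.
The next cycle gives house $2$ to agent~$3$ and house $3$ to agent~$1$.
If house~$3$ is downgraded so that $2\succ_1 3$, then the arc from $2$ to $3$ disappears, house $2$ becomes irrelevant, and agent~$3$ keeps her own house.
\end{example}

\subsection{Correctness of mechanism \CT.}
\label{sec:correctness}

The initial state is sound.
Our first lemma shows that a trade only removes options and does not disturb other cycles.

\begin{lemma}
\label{lem:monotone}
Let $\sigma'$ be obtained from a sound state $\sigma$ by trading a cycle~$C$, and let $d'$ be its distance function.
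\begin{itemize}
\item[(a)] We have $d'(g)\ge d(g)$ for every house $g$.
\item[(b)] The state $\sigma'$ is sound.
\item[(c)] Every other cycle of $\sigma$ is a cycle of $\sigma'$, with the same holders, pointers and distances.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Houses that are open in $\sigma'$ are open in~$\sigma$.
So it suffices to show that $d(x)\le d(g)+1$ for every arc $(x,g)$ of the new chain graph.
If $x\notin C$, then this arc is also an arc of the old graph.
If $x\in C$, then the new holder of $x$ pointed to $x$ in~$\sigma$ and is indifferent between $x$ and~$g$.
The choice of her pointer gives $d(x)\le d(g)$.

(b) By~(a), no house becomes live.
Every agent who takes part in the trade receives one of her best live houses, and the other settled agents keep their houses.

(c) Let $D\ne C$ be a cycle of $\sigma$, and let $x\in D$.
The pointers lead from $x$ to an open house along a path of length $d(x)$ inside~$D$.
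The trade does not affect this path, so $d'(x)=d(x)$ by~(a).
Thus $\pi(x)$ stays live and keeps its distance, while no other distance decreases.
It therefore remains the pointer of~$x$.
\qed
\end{proof}

We will use three consequences of \eqref{eq:descent} and Lemma~\ref{lem:monotone}.
First, a settled agent only moves within her tie, so $K_a$ never changes.
Second, an irrelevant house stays irrelevant and is never traded again.
Third, an agent who is waiting in some state ends up with a house that is live in that state.

\begin{lemma}
\label{lem:order}
From any sound state, all maximal sequences of trades end with the same allocation.
\end{lemma}

\begin{proof}
Every trade decreases $|U|$, and we use induction on this number.
Consider two maximal sequences, starting with the cycles $C$ and~$D$.
If $C=D$, then the induction hypothesis applies directly.
Otherwise, by Lemma~\ref{lem:monotone}(c), we can trade $D$ after $C$, or $C$ after~$D$, and both orders yield the same state~$\tau$.
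By induction, each of the two sequences ends with the allocation reached from~$\tau$.
\qed
\end{proof}

So $F$ is well defined, and we may choose the order of trades to suit our purpose.

\begin{proof}[of Theorem~\ref{thm:efficient}]
Let $\sigma_0,\dots,\sigma_T$ be the states of a run, and let $X=F(H)$.

Consider any non-empty coalition, and take a member who settles no later than the others.
Just before she settles, all houses of the coalition are open, and hence live.
She receives a house at least as good as each of them, so the coalition cannot make her strictly better off.
Thus $X$ is in the core.

All houses are live in $\sigma_0$, and none is live in~$\sigma_T$.
Let $t(g)$ be the index of the first state in which $g$ is irrelevant.
Fix an agent~$a$, and put $t=t(X(a))$.
In $\sigma_t$, agent $a$ is settled and already holds~$X(a)$.
Every house $g\sim_a X(a)$ is the head of an arc leaving $X(a)$, so it is irrelevant too, and $t(g)\le t$.
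Moreover, $a$ settled in a trade made in some state $\sigma_s$ with $s<t$.
A house $g\succ_a X(a)$ was not live in $\sigma_s$, so $t(g)<t$.
If an allocation $Y$ were a Pareto improvement on~$X$, we would get $\sum_a t(Y(a))<\sum_a t(X(a))$.
This is impossible, because both sides equal $\sum_g t(g)$.

Finally, let $Z$ be in the strict core.
We show by induction on $s$ that every agent who is settled in $\sigma_s$ is indifferent between her current house and her house in~$Z$.
This is trivial for $s=0$.
Suppose that it holds for some $s<T$, and let $I$ be the set of irrelevant houses in~$\sigma_s$.
The $|I|$ holders of these houses are settled, and their ties $K_a$ lie in~$I$.
Hence $Z$ assigns all of $I$ to them, and $Z(a)$ is live for every waiting agent~$a$.
So every agent who is settled in $\sigma_{s+1}$ holds a house at least as good as her house in~$Z$.
These agents have only redistributed their own houses, and $Z$ is in the strict core, so none of them is strictly better off.
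This completes the induction.
All agents are therefore indifferent between $X$ and $Z$, and $X$ is in the strict core.
\qed
\end{proof}

We now compare a market with one of its downgrades.
As in~\cite{SBF}, the point is that the additional arcs of the better market all enter the improved houses.
Primed symbols refer to~$H'$.

\begin{lemma}
\label{lem:compare}
Let $H'$ be a $P$-downgrade of~$H$.
Let $\sigma=(X,U)$ be a state with $P\subseteq U$ that is sound in both markets.
\begin{itemize}
\item[(a)] We have $d'(g)\ge d(g)$ for every house $g$.
\item[(b)] Every cycle of $\sigma$ in $H$ that avoids $P$ is a cycle of $\sigma$ in $H'$, with the same pointers.
\end{itemize}
\end{lemma}

\begin{proof}
The members of $P$ hold their own houses.
So every settled agent $a$ satisfies $a\notin P$ and $X(a)\notin P$.
By~(D1), the graphs $G$ and $G'$ have the same arcs into $N\setminus P$.
Consider an arc $(X(a),p)$ of $G'$ with $p\in P$.
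Condition~(D2) gives $p\succeq_a X(a)$.
Since $p$ is open and $\sigma$ is sound in~$H$, we also have $X(a)\succeq_a p$.
Hence the arc belongs to~$G$.
Thus $G'$ is a subgraph of~$G$, which proves~(a).

Let $C$ be a cycle in $H$ that avoids~$P$.
From each house of $C$, the pointers follow a shortest path of $G$ to an open house.
This path stays in $C$, so it is also a path of~$G'$.
Hence $d'=d$ on~$C$.

Take $x\in C$, its holder $a\notin P$, and $y=\pi(x)\notin P$.
Let $g\ne y$ be live in~$H'$.
By~(a), $g$ is live in $H$, so $y\succeq_a g$.
By (D1) and~(D2), this implies $y\succeq'_a g$.
If $y\sim'_a g$, then the same two conditions give $g\succeq_a y$, so $y\sim_a g$.
In that case the choice of $\pi(x)$ yields, in the lexicographic order,
\[
(d'(y),y)=(d(y),y)<(d(g),g)\le(d'(g),g).
\]
Therefore $\pi'(x)=y$, which proves~(b).
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:incentives}]
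Run the mechanism on $H$, trading cycles that avoid $P$ for as long as possible.
Let $\sigma$ be the state reached.
The members of $P$ are waiting throughout.
By Lemmas~\ref{lem:compare}(b) and~\ref{lem:monotone}(b) and induction, the same sequence of trades is a valid partial run on~$H'$.

Since $P\neq\emptyset$, the state $\sigma$ has a cycle in~$H$, and this cycle contains some $p\in P$.
Trade it next.
By Lemma~\ref{lem:order}, $F_p(H)$ is at least as good for $p$ as every house that is live in $\sigma$ with respect to~$H$.
In the run on~$H'$, agent $p$ is waiting in~$\sigma$.
So, again by Lemma~\ref{lem:order}, the house $F_p(H')$ is live in $\sigma$ with respect to~$H'$.
By Lemma~\ref{lem:compare}(a) it is also live with respect to~$H$, and we conclude that $F_p(H)\succeq_p F_p(H')$.
\qed
\end{proof}

\section{Computing the outcome in subcubic time.}
\label{sec:fast}

Recomputing all pointers after each of up to $n$ trades takes cubic time.
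The next theorem, which answers Q2, shows that most of this work can be avoided.

\begin{theorem}
\label{thm:time}
The allocation $F(H)$ can be computed deterministically in $O(\sqrt{nm\mu}\,\log^{3/2}n)$ time.
This is $O(m\sqrt n\log^{3/2}n)$, and it is also $O(n^2\sqrt\gamma\log^{3/2}n)$.
\end{theorem}

Fix an integer $h\ge1$, to be chosen later.
A house $g$ is \emph{near} if $d(g)\le h$, and \emph{far} otherwise.
By Lemma~\ref{lem:monotone}(a), a far house stays far.
A cycle is \emph{short} if all its houses are near, and \emph{long} otherwise.
The \emph{active tie} of a settled agent $a$ is~$K_a$.
The active tie of a waiting agent is her best tie that contains a live house.
Active ties are acceptable, so their total length is at most $\mu$ at any moment.

We use the dynamic trees of Sleator and Tarjan~\cite{ST83}.
They maintain a rooted forest on $n$ nodes and support three operations, each in $O(\log n)$ amortized time: linking a root to a node of another tree, cutting a node from its parent, and finding the root of a node.

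\subsection{Description of the implementation.}

Algorithm~\ref{alg:fast} uses the freedom given by Lemma~\ref{lem:order} to trade short cycles whenever there are any.
Only when none is left does it compute the distances from scratch.
The long cycles that it trades divide the run into \emph{phases}.

\begin{algorithm}
\caption{A fast implementation of \CT}
\label{alg:fast}
\begin{algorithmic}[1]
\State Initialize $(X,U)$ as in Algorithm~\ref{alg:mechanism}, initialize the data structures, and start the first phase.
\While{$U\neq\emptyset$}
\If{there is a short cycle} trade it. \Comment{Lemma~\ref{lem:cycles}}
\Else{} compute $d$ and $\pi$ by breadth-first search, trade a cycle, and start a new phase.
\EndIf
\State Update the values $\min\{d(g),h+1\}$. \Comment{Lemma~\ref{lem:labels}}
\State Update the set of irrelevant houses. \Comment{Lemma~\ref{lem:live}}
\State Update the active ties, the pointers to near houses, and the list of short cycles.
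\EndWhile
\State \textbf{return} $X$.
\end{algorithmic}
\end{algorithm}

It is essential that the irrelevant houses are known exactly, although distances are only known up to~$h$.
Otherwise we could not tell whether a waiting agent points to a far house or has moved on to her next tie, and a full search might have to be repeated after every trade.

\subsection{Analysis of the running time.}

We first bound the number of phases.
The following lemma adapts the bound on long augmenting paths from~\cite{BHR19}; we give a direct proof.

\begin{lemma}
\label{lem:long}
In any run of \CT, at most $(n\ln n)/h$ long cycles are traded.
\end{lemma}

\begin{proof}
Let $\theta=n^{-1/h}$.
For a set $S$ of houses, define
\[
v(S)=\bigl|\{a: a\text{ is settled and }K_a\subseteq S\}\bigr|-\theta|S| ,
\]
and let $\Phi=\max_S v(S)$.
Initially $\Phi=0$.
Since settled agents keep their ties, $\Phi$ never decreases.
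The agents counted in $v(S)$ hold distinct houses of~$S$, so $\Phi\le(1-\theta)n\le(n\ln n)/h$.
It remains to show that trading a long cycle raises $\Phi$ by at least~$1$.

Consider the state just before such a trade, and walk backwards along the cycle from a far house.
By~\eqref{eq:descent}, the distances increase until we meet an open house~$u$.
Hence $\pi(u)$ is far.
As $\pi(u)$ has the smallest distance in the active tie $K$ of~$u$, all houses in $K$ are far.
Let $S$ be a maximizer of $v$ of largest cardinality.
We claim that $K\subseteq S$.
This suffices, since the trade then adds $u$ to the agents counted in~$v(S)$.

Let $B_t$ be the set of houses that can be reached from $K$ in $G$ in at most $t$ steps, and let $b_t=|B_t\setminus S|$.
Suppose that $b_0\ge1$, and let $0\le t<h$.
No house in $B_t$ is open, because all houses in $K$ are far.
So each house in $B_t\setminus S$ has a settled holder~$a$, with $K_a\subseteq B_{t+1}$ and $K_a\not\subseteq S$.
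Consequently,
\[
v(S\cup B_{t+1})\ge v(S)+b_t-\theta\, b_{t+1}.
\]
The set $S\cup B_{t+1}$ is strictly larger than~$S$, so its value is strictly smaller than $v(S)$.
Thus $b_{t+1}>b_t/\theta$.
It follows that $b_h>\theta^{-h}=n$, a contradiction.
\qed
\end{proof}

Call a pointer \emph{visible} if it leads to a near house.
The short cycles are exactly the cycles formed by visible pointers.
We maintain these pointers with the technique of Even and Shiloach~\cite{ES81}, attaching the scanning position to the agent and not to the house.

\begin{lemma}
\label{lem:labels}
Suppose that we are told whenever the active tie of a waiting agent changes.
Then the values $\min\{d(g),h+1\}$ and the visible pointers can be maintained in $O(mh)$ total time, plus $O(n)$ for each long cycle traded.
The same bound holds for the number of changes to visible pointers.
\end{lemma}

\begin{proof}
We sort all ties by name in $O(m)$ time.
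Each house $g$ has a label $\ell(g)\in\{0,\dots,h+1\}$, which is initially $0$ and never decreases.
Each active tie $K$ has a \emph{cursor}: the lexicographically smallest pair $(\delta,g)\in\{0,\dots,h\}\times K$ with $\ell(g)\le\delta$.
We call $\delta$ its \emph{level}.
If there is no such pair, then the cursor is \emph{exhausted} and has level $h+1$.
Each house keeps a list of the cursors resting on it, and these advance when its label rises.
Cursors only move forward, and a tie is activated at most once.
So all cursors together take $O(mh)$ steps.

After a trade, we apply the following rule for as long as possible.
If a settled agent $a$ has cursor level $\delta$ and $\ell(X(a))<\min\{\delta+1,h+1\}$, then raise $\ell(X(a))$ to this value.
The rule needs to be checked only for agents who have just traded or whose cursor has moved.

We claim that in the end $\ell(g)=\min\{d(g),h+1\}$ for all~$g$.
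The inequality $\ell\le d$ holds right after the trade by Lemma~\ref{lem:monotone}(a).
The rule preserves it, since $\delta\le\min_{g\in K_a}\ell(g)$ and $d(X(a))=1+\min_{g\in K_a}d(g)$.
When the rule no longer applies, every non-open house with label at most $h$ has an arc to a house with a smaller label, namely the house under its holder's cursor.
Following such arcs shows that $d(g)\le\ell(g)$ whenever $\ell(g)\le h$.
This proves the claim.
Note that the labels do not depend on the cursors of waiting agents.

With exact labels, a cursor that is not exhausted rests on the house to which its agent points.
An exhausted cursor means that the agent has no visible pointer.
So a visible pointer changes only when a cursor moves, a tie is activated, or a house changes hands.

It remains to bound the total length of the short cycles.
Let $x$ be a house on a traded short cycle.
Before the trade, $x$ had the smallest distance in the tie of its new holder.
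By Lemma~\ref{lem:monotone}(a), the trade therefore increases $d(x)$, and hence also~$\ell(x)$.
Thus the short cycles have total length at most $n(h+1)=O(mh)$.
\qed
\end{proof}

Next we deal with the irrelevant houses.
Within a phase, only near houses are traded.
So once a house is far, the arcs leaving it are fixed for the rest of the phase, and an arc that has proved useless can be discarded until the phase ends.
We combine this with the contraction of cycles used in algorithms for optimum branchings~\cite{Tarjan77}.

\begin{lemma}
\label{lem:live}
Suppose that we are told whenever a house becomes far.
Then the set of irrelevant houses can be maintained in $O(\mu\log n)$ time per phase.
\end{lemma}

\begin{proof}
Near houses are live, and a far house is live if and only if it can reach a near house in~$G$.
The far houses have distinct settled holders, who do not move during the phase.
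So at most $\mu$ arcs leave far houses during the phase.

We \emph{mark} houses that are found to be irrelevant, and we partition the unmarked houses into \emph{blocks}.
Each near house is a block by itself.
Every other block consists of far houses and is strongly connected in~$G$.
Such a \emph{far block} has a list of unexamined arcs, and at most one \emph{chosen} arc, which leads to another block.
We maintain two invariants.
\begin{itemize}
\item[(i)] The chosen arcs form a forest on the blocks, directed towards the roots.
\item[(ii)] Every arc that starts in a far block is unexamined, or chosen, or ends in the same block, or ends in a marked house.
\end{itemize}
At the start of a phase, we erase all marks, make every house a block, and give each far house the list of its outgoing arcs.
A house that becomes far later receives its list at that moment.

As long as some far block $B$ is a root of the forest, we do the following.
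\begin{itemize}
\item[$\bullet$] If the list of $B$ is empty, then by~(ii) all arcs leaving $B$ end in marked houses.
So the houses of $B$ are irrelevant.
We mark them, remove~$B$, and discard the chosen arcs that enter it.
\item[$\bullet$] Otherwise we take an arc $(x,g)$ off the list.
If $g$ is marked or lies in~$B$, we discard the arc.
If $g$ lies in a tree with a different root, we choose the arc.
In the remaining case, the arc closes a directed cycle with the chosen arcs that lead from the block of $g$ to~$B$.
We merge the blocks on this cycle, all of which are far, and concatenate their lists.
\end{itemize}
These steps preserve the invariants and the strong connectivity of the blocks.
When they stop, all roots are near houses.
Then every unmarked house can reach a near house, so the marked houses are exactly the irrelevant ones.

We store the blocks in a union--find structure, and we answer root queries with a dynamic forest on the houses.
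In this forest, each block is a subtree with a designated top house.
Choosing $(x,g)$ links the top house of $B$ to~$g$, and discarding a chosen arc cuts the corresponding link.
A merge changes no links, and the top house of $B$ becomes the top house of the merged block.
Each house keeps a list of the links entering it.
During a phase, every arc is examined at most once, every house is marked at most once, and fewer than $n$ unions take place.
The total time is therefore $O((\mu+n)\log n)=O(\mu\log n)$.
\qed
\end{proof}

\begin{lemma}
\label{lem:cycles}
The list of short cycles can be maintained in $O(\log n)$ amortized time per change of a visible pointer.
\end{lemma}

\begin{proof}
We store the visible pointers in a second dynamic forest, except for one pointer from each short cycle, which we keep in a queue.
After a trade, we first remove the pointers of the traded cycle and all other pointers that have changed.
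Then we insert the new visible pointers one at a time.
If $x$ is the root of the tree containing $\pi(x)$, then the pointer of $x$ closes a short cycle, and we put it in the queue.
Otherwise we link $x$ to~$\pi(x)$.

By Lemma~\ref{lem:monotone}(c), a queued cycle remains a short cycle until it is traded.
Since the forest is acyclic, every short cycle has a pointer in the queue.
The pointers removed and reinserted because of a trade are among the changes counted in Lemma~\ref{lem:labels}.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:time}]
Algorithm~\ref{alg:fast} performs a run of \CT, so it returns $F(H)$ by Lemma~\ref{lem:order}.
A cycle found by breadth-first search is long, since the search is only made when no short cycle exists.
By Lemma~\ref{lem:long}, there are at most $1+(n\ln n)/h$ phases.
Each search involves only the active ties and takes $O(\mu)$ time.

To maintain the active ties, we count the live houses in every acceptable tie.
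When a house is marked for the first time in the run, we decrease the counters of the ties that contain it.
A waiting agent moves down her list to the first tie with a positive counter; there is one, as her own house is live.
This takes $O(m)$ time in total.

Together with Lemmas~\ref{lem:labels}, \ref{lem:live} and~\ref{lem:cycles}, we obtain a running time of
\[
O\Bigl(\Bigl(mh+\mu+\frac{\mu\, n\ln n}{h}\Bigr)\log n\Bigr).
\]
Choose $h=\bigl\lceil\sqrt{n\mu\ln n/m}\,\bigr\rceil$.
Since $m\le n^2\le n\mu$, we have $\mu\le m\le\sqrt{nm\mu}$, and the bound becomes $O(\sqrt{nm\mu}\,\log^{3/2}n)$.
The other two bounds follow from $\mu\le m$, and from $m\le n^2$ and $\mu\le n\gamma$.
\qed
\end{proof}

The parameter $h$ depends on the reported preferences.
This has no effect on incentives, because the outcome $F(H)$ does not depend on~$h$.

\section{Summary and further research.}
\label{sec:summary}

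We have shown that, in the presence of ties, Pareto efficiency and strategy-proofness are compatible with respecting improvement, and that all three can be obtained in subcubic time.
Table~\ref{tab:summary} compares \CT{} with earlier mechanisms.

\begin{table}[th]
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}l}
\toprule
Mechanism & Efficient & Respects improvement & Running time\\
\midrule
TTC with tie-breaking & no & yes~\cite{Ehlers23} & $O(m)$\\
Alcalde-Unzu and Molis~\cite{AM11} & yes & ? & exponential~\cite{AK12}\\
Jaramillo and Manjunath~\cite{JM12} & yes & ? & $O(n^6)$\\
Plaxton~\cite{Plaxton13} & yes & ? & $O(n^3)$\\
Saban and Sethuraman~\cite{SaSe13} & yes & ? & $O(n^2\log n+n^2\gamma)$\\
Xiong, Wang and He~\cite{XWH22} & yes & ? & $O(n^2\gamma)$\\
\CT & yes & yes (Thm.~\ref{thm:incentives}) & $O(\sqrt{nm\mu}\,\log^{3/2}n)$ (Thm.~\ref{thm:time})\\
\bottomrule
\end{tabular}
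\medskip
\caption{Individually rational and strategy-proof mechanisms for housing markets with ties.
A question mark means that we know of no published answer.}
\label{tab:summary}
\end{table}

Some questions remain.
Bipartite matching can be solved in almost linear time~\cite{CKLPPS22}, and we do not know whether an efficient, individually rational and strategy-proof mechanism can match this.
It would also be interesting to extend Theorem~\ref{thm:time} to the matroid constraints of~\cite{Kawase26}.
Finally, our proofs use the transitivity of indifference, so they do not cover the partially ordered preferences of~\cite{SBF}.

\end{document}
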